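\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Small perturbation estimates for the Hamiltonian stationary equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\bR}{{\bf R}}
\newcommand{\bC}{{\bf C}}

\begin{document}
\maketitle

\section{Introduction}

This paper concerns the Hamiltonian stationary equation, a fourth order equation for a function $u$ on an open set in $\bR^{n}$, $n\geq 2$. For a symmetric matrix $S$ with eigenvalues $\lambda_{i}$ put $\Theta(S)=\sum\arctan\lambda_{i}$. The {\it phase} of $u$ is $\theta=\Theta(D^{2}u)$, and the equation is
\begin{equation}\Delta\theta=0,\label{eq:HS}\end{equation}
where $\Delta$ is the Laplacian of the metric $g=I+(D^{2}u)^{2}$. It says that the volume of the Lagrangian graph $L=\{(x,Du(x))\}\subset\bC^{n}$ is stationary under Hamiltonian deformations \cite{Oh}, \cite{SW}. When $\theta$ is constant, $L$ is special Lagrangian \cite{HL}. By a {\it solution} we always mean a smooth solution of (\ref{eq:HS}); the issue is to obtain {\it a priori} estimates.

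For the second order equation $\Theta(D^{2}u)={\rm const.}$, Savin's small perturbation theorem \cite{Sa} gives interior estimates for any solution which is uniformly close to a fixed smooth one, whatever the value of the phase. The proof rests on the comparison principle, which is not available for (\ref{eq:HS}). The existing results for the fourth order equation start from information of one of three stronger kinds.
\begin{itemize}
\item {\it Control of the tangent planes of $L$.} Chen and Warren \cite{CW} treat $C^{1}$ submanifolds, and certain classes of $C^{1,1}$ potentials. Bhattacharya, Orriols and Skorobogatova \cite{BOS} give the sharp partial regularity theory when $L$ is a Lipschitz graph.
\item {\it A restriction on the phase, or a lower bound on the Hessian.} Warren \cite{Wa} shows that entire solutions with $\theta\geq(n-2)\pi/2+\delta$ are quadratic. Bhattacharya and Ogden \cite{BO} prove regularity theorems under phase restrictions. Ding \cite{Di} bounds the curvature of $L$ in terms of $\sup|Du|$ if $\theta\geq(n-2)\pi/2$ or $D^{2}u\geq-1/\sqrt{3}$, and deduces rigidity theorems.
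\item {\it Control of the volume.} Ding \cite{Di} also proves a theorem of Allard type, in which the volume ratio is assumed to be close to $1$.
\end{itemize}
As far as we know, it has been open whether there is a small perturbation theorem for (\ref{eq:HS}) without any such information. We prove one for Lipschitz potentials, in every dimension. Write $B_{r}$ for the open ball of radius $r$ about the origin.

\begin{thm}
For each $n\geq 2$ and $M\geq 1$ there are constants $\epsilon>0$ and $C_{2},C_{3},\dots$ with the following property. Let $u$ be a solution on $B_{2}$ with $|Du|\leq M$, and let $v$ be any $C^{3}$ function with $|D^{j}v|\leq M$ for $j=1,2,3$. If
$$|u-v|\leq\epsilon\quad{\rm on}\ B_{2},$$
then $|D^{k}u|\leq C_{k}$ on $B_{1/2}$ for all $k\geq 2$.
\end{thm}

The Lipschitz constant is not required to be small, and $v$ need not satisfy any equation. Rescaling gives a Bernstein theorem with no hypothesis on the phase or the Hessian.

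\begin{thm}
For each $n\geq2$ and $M\geq1$ there is an $\epsilon'>0$ such that the following holds. Let $u$ be a solution on $\bR^{n}$ with $|Du|\leq M(1+|x|)$. Suppose that, for some quadratic form $Q$ with $|D^{2}Q|\leq M$,
$$\liminf_{R\rightarrow\infty}\ R^{-2}\sup_{B_{R}}|u-Q|<\epsilon'.$$
Then $u$ is a polynomial of degree at most $2$. In particular, an entire solution with $|Du|=o(|x|)$ is affine.
\end{thm}

We also obtain a compactness statement.

\begin{cor}
Let $u_{j}$ be solutions on an open set $\Omega$, with uniformly bounded gradients, converging locally uniformly to $v\in C^{1,1}_{\rm loc}(\Omega)$. Then $Du_{j}\rightarrow Dv$ locally uniformly, and $u_{j}\rightarrow v$ in $C^{\infty}$ near every point where $Dv$ is differentiable. Thus the convergence is smooth on an open set of full measure, and on all of $\Omega$ if $v$ is $C^{2}$.
\end{cor}

The closeness hypothesis in Theorem 1 cannot be dropped. For $n\geq3$, Wang and Yuan \cite{WY} found smooth special Lagrangian potentials with uniformly bounded gradients and unbounded Hessians. Fan, Li and Wang \cite{FLW} show that a bound on $|u|$ does not even control the gradient: their examples include the entire solutions
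$$\tfrac12(x^{2}-y^{2})\cos 2kz-xy\sin 2kz .$$
Our results do have limits. We do not know if the gradient bound in Theorem 1 can be removed. Nor do we settle the unrestricted Bernstein problem for (\ref{eq:HS}), or decide whether linear growth of $Du$ alone forces the phase to be constant.

The difficulty is that $L$ might contain many nearly vertical sheets, of uncontrolled total volume and mean curvature, which are invisible in the size of $u$. After some formulae in Section 2, we deal with these in Section 3 by two barrier arguments. The first passes from closeness of $u$ and $v$ to closeness of their gradients, and the second then bounds the volume. In both we view (\ref{eq:HS}) as a pair of second order equations, and combine a function of the intermediate unknown $\theta$ with the square of the gradient. Auxiliary functions of this type were used for convex solutions by Trudinger and Wang \cite{TW}, for the affine maximal equation, and by Donaldson \cite[Section 4.2]{Do}, for Abreu's equation. Here there is no convexity, and we exploit instead the fact that $\theta$ is automatically bounded. Once the volume is bounded we can follow the blow-up scheme of Allard \cite{Al}. This is done in Section 4, where the proofs are completed.

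\section{Preliminaries}

\subsection{Formulae on the gradient graph}

We identify functions on $L$ with functions of $x$, and write $p=Du$. The symbol $D$ denotes Euclidean derivatives, while $\nabla$ and $\Delta$ refer to $g$. The volume form is $d\mu=V\,dx$, where $V=\sqrt{\det g}\geq1$. For matrices and higher derivatives we use operator norms. Note that
$$|\theta|<n\pi/2 .$$
The equation is preserved by translations, by adding affine functions, and by the rescaling $u\mapsto r^{-2}u(rx)$.

At a given point choose orthonormal eigenvectors $e_{i}$ of $D^{2}u$, with eigenvalues $\lambda_{i}$, and set
$$c_{i}=(1+\lambda_{i}^{2})^{-1/2},\qquad s_{i}=\lambda_{i}c_{i}.$$
Then $c_{i}^{2}+s_{i}^{2}=1$, $V=\prod c_{i}^{-1}$, and the vectors $E_{i}=(c_{i}e_{i},s_{i}e_{i})$ are an orthonormal basis of the tangent space of $L$. A subscript $i$ on a vector in $\bR^{n}$ denotes its component along $e_{i}$. For any function $f$ we have $E_{i}f=c_{i}(Df)_{i}$, so
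\begin{equation}|\nabla f|\leq|Df|\leq V|\nabla f|.\label{eq:grad}\end{equation}

The mean curvature vector of $L$ is $J\nabla\theta$, where $J$ is the complex structure \cite{HL}. This vector is the Laplacian of the position $(x,p)$, so
\begin{equation}|\Delta x|\leq|\nabla\theta|,\qquad|\Delta p|\leq|\nabla\theta|.\label{eq:H}\end{equation}
The chain rule gives
\begin{equation}\Delta f=\sum_{i}c_{i}^{2}\,D^{2}f(e_{i},e_{i})+Df\cdot\Delta x.\label{eq:chain}\end{equation}
In particular, on the unit ball,
\begin{equation}\Delta|x|^{2}\leq 2n+2|\nabla\theta|.\label{eq:xsq}\end{equation}

Now let $v$ be a $C^{3}$ function, and put $w=u-v$, $q=Dw$ and $S=D^{2}v$. Then
\begin{equation}E_{i}w=c_{i}q_{i},\qquad E_{i}q=s_{i}e_{i}-c_{i}Se_{i}.\label{eq:first}\end{equation}
Using (\ref{eq:H}), (\ref{eq:chain}) and $|c_{i}^{2}\lambda_{i}|\leq1$, we get
\begin{equation}|\Delta w|\leq n(1+|S|)+|q||\nabla\theta|,\qquad
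|\Delta q|\leq(1+|S|)|\nabla\theta|+n|D^{3}v|.\label{eq:second}\end{equation}

\subsection{Comparison with a quadratic polynomial}

Suppose that $v$ is a quadratic polynomial. Thus $S$ is a constant matrix, which we assume satisfies $|S|\leq M$, and $q=Du-Sx-b$ for a constant vector $b$. We introduce
$$\vartheta=\theta-\Theta(S),\qquad
\tau^{2}=|\nabla q|^{2}=\sum_{i}|s_{i}e_{i}-c_{i}Se_{i}|^{2}.$$
The quantity $\tau$ measures the tilt of $L$ relative to the graph of $S$. By (\ref{eq:HS}) and (\ref{eq:second}),
\begin{equation}\Delta|q|^{2}\geq2\tau^{2}-2(1+M)|q||\nabla\theta|,\qquad
\Delta\vartheta^{2}=2|\nabla\theta|^{2}.\label{eq:sub}\end{equation}
Let $(a^{ij})=(I+S^{2})^{-1}$ and $V_{S}=\sqrt{\det(I+S^{2})}$. Throughout the paper, $C$ denotes a constant depending only on $n$ and $M$, unless we say otherwise.

\begin{lem}
At points where $\tau<1/2$ we have $V\leq C$ and $|D^{2}u-S|\leq C\tau$. At all points, and for any function $\phi$,
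\begin{align}
|\vartheta|&\leq C\tau,\label{eq:l1}\\
|\vartheta-a^{ij}(\partial_{i}\partial_{j}u-S_{ij})|&\leq C\tau^{2}V,\label{eq:l2}\\
|(Vg^{ij}-V_{S}a^{ij})\,\partial_{i}\theta\,\partial_{j}\phi|&\leq C\tau V|\nabla\theta||D\phi|.\label{eq:l3}
\end{align}
\end{lem}

For the proof, observe that $1\leq|s_{i}|+c_{i}\leq\tau+(1+M)c_{i}$. So if $\tau<1/2$ then every $c_{i}$ is at least $1/(2+2M)$. This bounds $V$, and it bounds
$$(D^{2}u-S)e_{i}=c_{i}^{-1}(s_{i}e_{i}-c_{i}Se_{i})$$
by $C\tau$. The derivative of $\Theta$ at $S$ is $(a^{ij})$, so at these points the three inequalities follow from Taylor's theorem and (\ref{eq:grad}). Where $\tau\geq1/2$ we estimate each term on the left separately, using $|\vartheta|\leq n\pi$, $|D^{2}u|\leq V$ and (\ref{eq:grad}).

\section{Barrier arguments}

\subsection{An estimate for the gradient}

The next result is the main step. We record the dependence on the third derivatives of $v$ because it is needed for Corollary 1.

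\begin{prop}
Given $M\geq1$ and $\gamma\in(0,1)$, there is a constant $\kappa=\kappa(n,M,\gamma)>0$ with the following property. Let $u$ be a solution and $v$ a $C^{3}$ function on a neighbourhood of $\overline{B}_{1}$, and let $N\geq1$. Suppose that on $\overline{B}_{1}$
$$|Du-Dv|\leq M,\quad|D^{2}v|\leq M,\quad|D^{3}v|\leq N,\quad|u-v|\leq\kappa/N.$$
Then $|Du(0)-Dv(0)|\leq2\gamma$.
\end{prop}

To prove this we use the notation of (2.1) and consider
$$\psi=F+Ae^{G\theta},\qquad F=|q|^{2}+Kw^{2}-(M^{2}+2)|x|^{2}.$$
The positive constants $G,A,K$ will be chosen in that order, and $\kappa$ last, in such a way that
\begin{equation}|w|\leq1,\qquad K|w|\leq\gamma^{2},\qquad Ae^{G\theta}\leq\gamma^{2}.\label{eq:cond}\end{equation}
Then $\psi<0$ on $\partial B_{1}$, while $\psi(0)>0$, so $\psi$ attains its maximum at an interior point $x_{*}$. We will show that $|q(x_{*})|\leq\gamma$. This suffices, because then
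$$|q(0)|^{2}\leq\psi(0)\leq\psi(x_{*})\leq3\gamma^{2}.$$

First we compute the derivatives of $F$. By (\ref{eq:first}),
\begin{equation}E_{i}F=2s_{i}q_{i}+c_{i}y_{i},\qquad
y=2\left(Kwq-Sq-(M^{2}+2)x\right),\label{eq:dF}\end{equation}
and $|y|\leq C_{0}$. By (\ref{eq:xsq}) and (\ref{eq:second}),
\begin{equation}\Delta F\geq2K|\nabla w|^{2}-C_{1}(N+|\nabla\theta|).\label{eq:ddF}\end{equation}
Since $K|w|\leq1$, the constants $C_{0}$ and $C_{1}\geq1$ depend only on $n$ and $M$.

Choose $\beta\in(0,1)$ with $2\beta^{2}+C_{0}\beta\leq\gamma^{2}$, and set
$$G=\frac{2C_{1}M}{\gamma^{2}},\qquad T=e^{Gn\pi/2},\qquad A=\frac{\gamma^{2}}{2MNGT},$$
$$K=\frac{C_{1}N(1+T^{2})}{\beta^{2}},\qquad\kappa=\frac{\gamma^{2}\beta^{2}}{C_{1}(1+T^{2})}.$$
These choices give (\ref{eq:cond}), and $\kappa$ does not depend on $N$. The function $m=AGe^{G\theta}$ satisfies
\begin{equation}\frac{\gamma^{2}}{2MNT^{2}}\leq m\leq\frac{\gamma^{2}}{2MN}.\label{eq:m}\end{equation}

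At $x_{*}$ we have $\nabla\psi=0$ and $\Delta\psi\leq0$. Since $\theta$ is harmonic, these conditions and (\ref{eq:ddF}) give
\begin{equation}|\nabla F|=m|\nabla\theta|,\qquad
2K|\nabla w|^{2}+Gm|\nabla\theta|^{2}\leq C_{1}(N+|\nabla\theta|).\label{eq:max}\end{equation}
Suppose that $|q|>\gamma$ at this point. There are two cases.

{\it Case 1: $|\nabla w|\leq\beta$.} Geometrically, this means that the vertical vector $(0,q)$ is almost tangent to $L$, so we differentiate $F$ along its tangential part. As $\sum c_{i}^{2}q_{i}^{2}=|\nabla w|^{2}$, equation (\ref{eq:dF}) gives
$$M|\nabla F|\geq\sum_{i}s_{i}q_{i}\,E_{i}F
=2|q|^{2}-2|\nabla w|^{2}+\sum_{i}s_{i}y_{i}\,c_{i}q_{i}
\geq2\gamma^{2}-2\beta^{2}-C_{0}\beta\geq\gamma^{2}.$$
Hence $m|\nabla\theta|\geq\gamma^{2}/M$, and the upper bound in (\ref{eq:m}) yields $|\nabla\theta|\geq2N$. By the choice of $G$ we also have $Gm|\nabla\theta|^{2}\geq2C_{1}|\nabla\theta|$. Substituting this in (\ref{eq:max}) gives $|\nabla\theta|\leq N$, a contradiction.

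{\it Case 2: $|\nabla w|>\beta$.} Completing the square in (\ref{eq:max}), and using the lower bound in (\ref{eq:m}), we find
$$2K\beta^{2}\leq C_{1}N+\frac{C_{1}^{2}}{4Gm}\leq C_{1}N\left(1+\frac{T^{2}}{4}\right).$$
This contradicts the choice of $K$, and Proposition 1 is proved.

\subsection{An estimate for the volume}

From here until (4.3) the function $v$ is quadratic, and we use the notation of (2.2).

\begin{prop}
There is an $\epsilon_{1}=\epsilon_{1}(n,M)>0$ such that if $u$ is a solution near $\overline{B}_{1}$, and $|q|\leq\epsilon_{1}$ on $B_{1}$, then $\mu(B_{1/2})\leq C$.
\end{prop}

The usual cut-off functions would bound the volume over one ball only in terms of the volume over a larger ball. To avoid this we use a cut-off which is subharmonic on the steep part of $L$. Put $\beta=1/(4n^{2}\pi^{2})$ and $\alpha=\beta/(8(1+M)^{2})$, and define
$$\psi=\frac12-|x|^{2}+\frac{\alpha}{\epsilon_{1}^{2}}|q|^{2}+\beta\vartheta^{2}.$$
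Then $\psi\leq1$ on $B_{1}$, $\psi\geq1/4$ on $B_{1/2}$, and $\psi<0$ on $\partial B_{1}$. By (\ref{eq:xsq}) and (\ref{eq:sub}),
$$\Delta\psi\geq\frac{2\alpha}{\epsilon_{1}^{2}}\tau^{2}+2\beta|\nabla\theta|^{2}
-\frac{2(1+M)\alpha}{\epsilon_{1}}|\nabla\theta|-2|\nabla\theta|-2n.$$
We absorb each of the two terms linear in $|\nabla\theta|$ with $\beta|\nabla\theta|^{2}$, which gives
$$\Delta\psi\geq\frac{\alpha}{\epsilon_{1}^{2}}\left(2\tau^{2}-\frac18\right)-\frac1\beta-2n.$$
Choose $\epsilon_{1}$ so that $\beta^{-1}+2n\leq\alpha/(8\epsilon_{1}^{2})$. Then $\Delta\psi\geq-\alpha/(4\epsilon_{1}^{2})$ everywhere, and $\Delta\psi\geq\alpha/(4\epsilon_{1}^{2})$ where $\tau\geq1/2$.

The positive part $\psi_{+}$ has compact support in $B_{1}$, so
$$\int\psi_{+}\Delta\psi\,d\mu=-\int|\nabla\psi_{+}|^{2}\,d\mu\leq0.$$
Therefore
$$\int_{\{\tau\geq1/2\}}\psi_{+}\,d\mu\leq\int_{\{\tau<1/2\}}\psi_{+}\,d\mu.$$
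The right hand side is bounded, since $V\leq C$ where $\tau<1/2$ by Lemma 1. As $\psi\geq1/4$ on $B_{1/2}$, the result follows.

\section{Estimates for second and higher derivatives}

\subsection{Integral inequalities}

We use the Sobolev inequality of Michael and Simon \cite{MS}. It states that on an $n$-dimensional submanifold of Euclidean space, with mean curvature vector $H$, compactly supported $C^{1}$ functions $f$ satisfy
$$\|f\|_{L^{n/(n-1)}}\leq C(n)\int|\nabla f|+|H||f|.$$
Its use together with a bounded harmonic phase, to obtain mean value inequalities, appears in \cite{Di}. In our case $|H|=|\nabla\theta|$. Multiplying (\ref{eq:HS}) by $\theta f^{2}$ and integrating by parts gives
$$\int f^{2}|\nabla\theta|^{2}\,d\mu\leq n^{2}\pi^{2}\int|\nabla f|^{2}\,d\mu.$$
Applying the Michael--Simon inequality to $f^{2}$, we deduce
\begin{equation}\|f\|^{2}_{L^{2n/(n-1)}(\mu)}\leq C\int(f^{2}+|\nabla f|^{2})\,d\mu.\label{eq:sob}\end{equation}

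\begin{lem}
If $u$ is a solution near $\overline{B}_{r}$, then
$$r^{-n}\int_{B_{r/2}}(\tau^{2}+r^{2}|\nabla\theta|^{2})\,d\mu
+\sup_{B_{r/4}}\left(r^{-2}|q|^{2}+\vartheta^{2}\right)
\leq Cr^{-n-2}\int_{B_{r}}|q|^{2}\,d\mu.$$
\end{lem}

To see this, rescale so that $r=1$. Let $0\leq\eta\leq1$ be a cut-off function of $x$, supported in $B_{1}$ and equal to $1$ on $B_{1/2}$, with $|D\eta|\leq C$. By (\ref{eq:grad}), $|\nabla\eta|\leq C$ too. Integrating $\eta^{2}q\cdot\Delta q$ by parts, and using (\ref{eq:second}), gives
$$\int\eta^{2}\tau^{2}\,d\mu\leq C\int_{B_{1}}|q|^{2}\,d\mu+C\int\eta^{2}|q||\nabla\theta|\,d\mu.$$
Integrating $\eta^{4}\vartheta\Delta\theta=0$ by parts, and using (\ref{eq:l1}), gives
$$\int\eta^{4}|\nabla\theta|^{2}\,d\mu\leq C\int\eta^{2}\vartheta^{2}\,d\mu\leq C\int\eta^{2}\tau^{2}\,d\mu.$$
Now $\eta^{2}|q||\nabla\theta|\leq\delta\eta^{4}|\nabla\theta|^{2}+\delta^{-1}|q|^{2}$. Taking $\delta$ small, we obtain the stated bound for the integrals of $\tau^{2}$ and $|\nabla\theta|^{2}$ over $B_{1/2}$. By (\ref{eq:l1}) the same bound holds for the integral of $\vartheta^{2}$.

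Next, (\ref{eq:sub}) shows that $\Phi=|q|^{2}+\vartheta^{2}$ satisfies $\Delta\Phi\geq-C\Phi$. Moser iteration, in the $L^{1}$ form of \cite[Theorem 4.1]{HanL}, uses only this inequality, the Sobolev inequality (\ref{eq:sob}) and cut-off functions with controlled gradient. It gives
$$\sup_{B_{1/4}}\Phi\leq C\int_{B_{1/2}}\Phi\,d\mu,$$
which completes the proof of the lemma.

\subsection{Passing to a smaller scale}

\begin{lem}
There are $\rho\in(0,1)$, $\epsilon_{2}>0$ and $\Lambda$, depending only on $n$ and $M$, with the following property. Suppose that $u$ is a solution near $\overline{B}_{1}$, that $|S|\leq M$, and that $|Du-Sx-b|\leq\epsilon$ on $B_{1}$, where $0<\epsilon\leq\epsilon_{2}$. Then there are a symmetric matrix $S'$ and a vector $b'$ with
$$|S'-S|\leq\Lambda\epsilon,\qquad|Du-S'x-b'|\leq\rho^{3/2}\epsilon\quad{\rm on}\ B_{\rho}.$$
\end{lem}

We argue by contradiction; the values of $\rho$ and $\Lambda$ will be fixed below. Suppose that the conclusion fails for a sequence $u_{k},S_{k},b_{k},\epsilon_{k}$ with $\epsilon_{k}\rightarrow0$. We may assume that $b_{k}=0$, $u_{k}(0)=0$ and $S_{k}\rightarrow S$.

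Proposition 2 gives $\mu_{k}(B_{1/2})\leq C$ for large $k$. Then Lemma 2, with $r=1/2$, gives
\begin{equation}\int_{B_{1/8}}(\tau_{k}^{2}+|\nabla\theta_{k}|^{2})\,d\mu_{k}\leq C\epsilon_{k}^{2},\qquad
\sup_{B_{1/8}}|\vartheta_{k}|\leq C\epsilon_{k}.\label{eq:energy}\end{equation}
In particular
\begin{equation}\mu_{k}\left(B_{1/8}\cap\{\tau_{k}\geq1/2\}\right)\leq C\epsilon_{k}^{2}.\label{eq:bad}\end{equation}
Put
$$W_{k}=\epsilon_{k}^{-1}\left(u_{k}-\tfrac12x\cdot S_{k}x\right),\qquad h_{k}=\epsilon_{k}^{-1}\vartheta_{k}.$$
For any $f$, inequality (\ref{eq:grad}) gives $\int|Df|\,dx\leq\int|\nabla f|\,d\mu_{k}$. So (\ref{eq:energy}) and the volume bound show that $DW_{k}$ and $h_{k}$ are bounded in the Euclidean space $W^{1,1}(B_{1/8})$. They are also uniformly bounded. Passing to a subsequence, $W_{k}\rightarrow W$ uniformly, and $DW_{k}\rightarrow DW$, $h_{k}\rightarrow h$ in $L^{2}(B_{1/8},dx)$, with $|DW|\leq1$.

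We now identify the limit. By (\ref{eq:l2}) and (\ref{eq:energy}),
$$\int_{B_{1/8}}|h_{k}-a_{k}^{ij}\partial_{i}\partial_{j}W_{k}|\,dx\leq C\epsilon_{k}.$$
If $\phi$ is a test function on $B_{1/8}$ then $\int V_{k}g_{k}^{ij}\partial_{i}\theta_{k}\partial_{j}\phi\,dx=0$, by the equation. So (\ref{eq:l3}), (\ref{eq:energy}) and the Cauchy--Schwarz inequality give
$$\left|\int a_{k}^{ij}\,\partial_{i}h_{k}\,\partial_{j}\phi\,dx\right|\leq C\epsilon_{k}\sup|D\phi|.$$
Thus, in the sense of distributions,
$$a^{ij}\partial_{i}\partial_{j}W=h,\qquad a^{ij}\partial_{i}\partial_{j}h=0.$$
In other words $W$ is biharmonic for the constant metric $I+S^{2}$. Interior estimates give $|D^{2}W|+|D^{3}W|\leq\Lambda$ on $B_{1/16}$, for a constant $\Lambda$ depending only on $n$ and $M$. This fixes $\Lambda$.

Set
$$S_{k}'=S_{k}+\epsilon_{k}D^{2}W(0),\qquad b_{k}'=\epsilon_{k}DW(0),\qquad q_{k}'=Du_{k}-S_{k}'x-b_{k}'.$$
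For $r\leq1/16$, we split the integral of $|q_{k}'|^{2}$ over $B_{r}$ into two parts. On $\{\tau_{k}<1/2\}$ we use $d\mu_{k}\leq C\,dx$. On the complement we use $|q_{k}'|\leq C\epsilon_{k}$ and (\ref{eq:bad}). This gives
$$\limsup_{k}\ \epsilon_{k}^{-2}\int_{B_{r}}|q_{k}'|^{2}\,d\mu_{k}
\leq C\int_{B_{r}}|DW-DW(0)-D^{2}W(0)x|^{2}\,dx\leq Cr^{n+4}.$$
Since $|S_{k}'|\leq M+1$ for large $k$, Lemma 2 applies to $q_{k}'$, and
$$\limsup_{k}\ \epsilon_{k}^{-1}\sup_{B_{r/4}}|q_{k}'|\leq Cr^{2}.$$
The constant here depends only on $n$ and $M$. Fix $r$ so that $Cr^{2}<(r/4)^{3/2}$, and let $\rho=r/4$. Then the conclusion of the lemma holds for large $k$, which is the desired contradiction.

\begin{prop}
There is an $\epsilon_{*}=\epsilon_{*}(n,M)>0$ such that the following holds. If $u$ is a solution near $\overline{B}_{1}$, and $|Du-Sx-b|\leq\epsilon_{*}$ on $B_{1}$ for a symmetric matrix with $|S|\leq M$, then
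$$|D^{k}u|\leq C(n,M,k)\quad{\rm on}\ B_{1/4},\qquad k\geq2.$$
\end{prop}

For the proof, take the constants of Lemma 3 corresponding to $M+1$. Fix $x_{0}\in B_{1/2}$, and apply the lemma successively to the rescalings of $u$ on the balls about $x_{0}$ of radius $r_{j}=\rho^{j}/2$. Starting from $S_{0}=S$, we obtain $S_{j},b_{j}$ with
$$|Du-S_{j}x-b_{j}|\leq2\epsilon_{*}\rho^{j/2}r_{j}\quad{\rm for}\ |x-x_{0}|<r_{j},\qquad
|S_{j+1}-S_{j}|\leq2\Lambda\epsilon_{*}\rho^{j/2}.$$
If $\epsilon_{*}$ is small then $|S_{j}|\leq M+1$ for all $j$, so the induction does not stop. It follows that $S_{j}\rightarrow D^{2}u(x_{0})$. Hence $|D^{2}u(x_{0})|\leq M+1$, and
$$|Du(x)-Du(x_{0})-D^{2}u(x_{0})(x-x_{0})|\leq C|x-x_{0}|^{3/2}\quad{\rm for}\ |x-x_{0}|<1/2.$$
Comparing these expansions at two points shows that $D^{2}u$ is bounded in $C^{0,1/2}(B_{1/2})$.

Now $\partial_{i}(Vg^{ij}\partial_{j}\theta)=0$ is a uniformly elliptic equation with H\"older coefficients, so $\theta$ is bounded in $C^{1,1/2}$ on smaller balls \cite[Theorem 8.32]{GT}. Differentiating $\Theta(D^{2}u)=\theta$ gives
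$$g^{ij}\partial_{i}\partial_{j}(\partial_{l}u)=\partial_{l}\theta,$$
and the Schauder estimates bound $u$ in $C^{3,1/2}$, up to an affine function. Alternating between the two equations bounds all the higher derivatives.

\subsection{Proofs of the main results}

We begin with Theorem 1. Choose $r\leq1/4$ with $Mr\leq\epsilon_{*}/2$, and let $\gamma=\epsilon_{*}r/4$; we may assume $\gamma<1$. Take $\epsilon=\kappa(n,2M,\gamma)/M$. Proposition 1, with $N=M$, applies on the unit ball about any point of $B_{1}$, and gives $|Du-Dv|\leq2\gamma$ on $B_{1}$. So if $x_{0}\in B_{1/2}$ and $|x-x_{0}|\leq r$, then
$$|Du(x)-Dv(x_{0})-D^{2}v(x_{0})(x-x_{0})|\leq2\gamma+Mr^{2}\leq\epsilon_{*}r.$$
Proposition 3, applied to $r^{-2}u(x_{0}+rx)$, bounds each $D^{k}u(x_{0})$ for $k\geq2$. This proves Theorem 1.

For Theorem 2, let $\epsilon'$ be one quarter of the constant $\epsilon$ given by Theorem 1 for $3M$. For $R\geq2$, the solution $u_{R}(x)=4R^{-2}u(Rx/2)$ satisfies $|Du_{R}|\leq3M$ on $B_{2}$. Along a sequence $R\rightarrow\infty$ it also satisfies $|u_{R}-Q|\leq4\epsilon'$ there. Theorem 1, with $v=Q$, bounds $D^{3}u_{R}$ on $B_{1/2}$. That is,
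$$|D^{3}u|\leq C/R\quad{\rm on}\ B_{R/4},$$
and so $D^{3}u=0$. If $|Du|=o(|x|)$ then the hypotheses hold with $Q=0$, and a quadratic polynomial with sublinear gradient is affine.

Finally we prove Corollary 1. The assertions are local, so after rescaling we may work on $B_{3}$, with the $Du_{j}$ uniformly bounded and $Dv$ Lipschitz. Here constants may depend on these bounds. Let $v_{\delta}$ be the convolution of $v$ with an even mollifier at scale $\delta$. On $B_{2}$ we have
$$|v-v_{\delta}|\leq C\delta^{2},\quad|Dv-Dv_{\delta}|\leq C\delta,\quad|D^{2}v_{\delta}|\leq C,\quad|D^{3}v_{\delta}|\leq C/\delta.$$
Given $\gamma\in(0,1)$, the constant $\kappa$ of Proposition 1 is independent of $N=C/\delta$. So for all small $\delta$ we have $2C\delta^{2}\leq\kappa/N$, and then $|u_{j}-v_{\delta}|\leq\kappa/N$ on $B_{2}$ for large $j$. The proposition gives
$$\limsup_{j}\ \sup_{B_{1}}|Du_{j}-Dv|\leq2\gamma+C\delta.$$
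As $\gamma$ and $\delta$ are arbitrarily small, the gradients converge uniformly on $B_{1}$.

Suppose that $Dv$ is differentiable at $x_{0}\in B_{1}$, with derivative $S$. The matrix $S$ is symmetric, and is bounded by the Lipschitz constant of $Dv$. For some small $r$ we have
$$|Dv(x)-Dv(x_{0})-S(x-x_{0})|\leq\epsilon_{*}r/2\quad{\rm for}\ |x-x_{0}|\leq r.$$
For large $j$ the same inequality holds with $Du_{j}(x)$ in place of $Dv(x)$ and $\epsilon_{*}r$ on the right. Proposition 3 then bounds all derivatives of the $u_{j}$ on a fixed neighbourhood of $x_{0}$, so the convergence there is smooth. By Rademacher's theorem this applies to almost every $x_{0}$.

\begin{thebibliography}{99}

\bibitem{Al} W. K. Allard, {\it On the first variation of a varifold}, Ann. of Math. 95 (1972).

\bibitem{BO} A. Bhattacharya and W. J. Ogden, {\it Optimal regularity for H\"older continuous Hamiltonian stationary Lagrangian graphs}, arXiv:2510.22756.

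\bibitem{BOS} A. Bhattacharya, G. Orriols and A. Skorobogatova, {\it Sharp partial regularity of Hamiltonian stationary and special Lagrangian graphs}, arXiv:2608.27324.

\bibitem{CW} J. Chen and M. Warren, {\it On the regularity of Hamiltonian stationary Lagrangian manifolds}, arXiv:1611.02641; Adv. Math. 343 (2019).

\bibitem{Di} Q. Ding, {\it Hamiltonian stationary Lagrangian currents in Ricci-flat K\"ahler manifolds}, arXiv:2609.14444.

\bibitem{Do} S. K. Donaldson, {\it Interior estimates for solutions of Abreu's equation}, Collect. Math. 56 (2005).

\bibitem{FLW} Z. Fan, C. Li and Z. Wang, {\it Failure of interior H\"older and gradient estimates for the subcritical special Lagrangian equation}, arXiv:2609.01531.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{HanL} Q. Han and F. Lin, {\it Elliptic partial differential equations}, Courant Lecture Notes 1, second edition, 2011.

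\bibitem{HL} R. Harvey and H. B. Lawson, {\it Calibrated geometries}, Acta Math. 148 (1982).

\bibitem{MS} J. H. Michael and L. M. Simon, {\it Sobolev and mean-value inequalities on generalized submanifolds of $\bR^{n}$}, Comm. Pure Appl. Math. 26 (1973).

\bibitem{Oh} Y.-G. Oh, {\it Volume minimization of Lagrangian submanifolds under Hamiltonian deformations}, Math. Z. 212 (1993).

\bibitem{Sa} O. Savin, {\it Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007).

\bibitem{SW} R. Schoen and J. Wolfson, {\it Minimizing area among Lagrangian surfaces: the mapping problem}, J. Differential Geom. 58 (2001).

\bibitem{TW} N. S. Trudinger and X.-J. Wang, {\it The Bernstein problem for affine maximal hypersurfaces}, Invent. Math. 140 (2000).

\bibitem{WY} D. Wang and Y. Yuan, {\it Singular solutions to special Lagrangian equations with subcritical phases and minimal surface systems}, Amer. J. Math. 135 (2013).

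\bibitem{Wa} M. Warren, {\it A Liouville property for gradient graphs and a Bernstein problem for Hamiltonian stationary equations}, Manuscripta Math. 150 (2016).

\end{thebibliography}

\end{document}
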